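# The W-graph algebra at q = 0: the conjectures of Gyoja, Hahn and Geck

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible finite Coxeter groups for which Gyoja's conjecture (1984) on the W-graph algebra holds. We do the same for Hahn's W-graph decomposition conjecture. Both hold for all symmetric groups, and both are false in general. We also disprove Geck's conjecture that every irreducible W-graph representation is balanced. The method is to specialise at q = 0 a Hecke algebra enlarged by commuting idempotents.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system. Gyoja's *W-graph algebra* $\Omega$ is generated by commuting idempotents $e_s$ and elements $x_s=e_sx_s(1-e_s)$, for $s\in S$. Its remaining relations say that the elements
$$T_s=v(1-e_s)-v^{-1}e_s+x_s$$
satisfy the braid relations identically in $v$. We work over $\mathbb C$ unless stated otherwise.

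A W-graph is a finite-dimensional $\Omega$-module with a basis diagonalising the $e_s$. The *label* of a basis vector $m$ is $\{s:e_sm=m\}$, and the entries of the $x_s$ are the edge weights. Each $\lambda\in\operatorname{Irr}W$ gives a simple module $L_\lambda$ (see §2). There are three conjectures.

**(G)** (Gyoja [Gy, 2.18].) We have $\dim\Omega/\operatorname{rad}\Omega=|W|$. Equivalently, the $L_\lambda$ are the only simple $\Omega$-modules.

**(D)** (Hahn [H1].) There are orthogonal idempotents $F^\lambda$ with sum $1$, commuting with the $e_s$, and a partial order on $\operatorname{Irr}W$, such that $F^\lambda\Omega F^\mu=0$ unless $\lambda\preceq\mu$, and $F^\lambda\Omega F^\lambda$ is a quotient of the matrix algebra of size $\dim\lambda$.

**(B)** (Geck [Ge2]; see [GJ, 1.4.14].) Every irreducible Hecke algebra representation $\rho$ afforded by a W-graph is *balanced*. This means that $v^{\mathbf a_\lambda}\rho(T_w)$ is regular at $v=0$ for all $w$, where $\mathbf a_\lambda$ is Lusztig's invariant of the representation.

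We have (D) ⇒ (G) ⇒ (B).

**Previous results.** Hahn [H1] proved (D) for $A_1,\dots,A_4$, $B_3$ and $I_2(m)$. He also reduced a stronger form of it to irreducible groups [H3]. Balancedness has been checked by computer for particular W-graphs of exceptional type [Ge2, GM]. Nguyen [N] classified the type A cells that are admissible in the sense of Stembridge [S]. Admissibility imposes positivity, symmetry and parity conditions that general W-graphs lack. To my knowledge, no other irreducible case of (G) or (D) was known, and no counterexample to any of the three conjectures.

**Theorem.** *Let $W$ be finite and irreducible.*

1. *(G) holds if and only if $W$ has type $A_n$, $B_n$ with $n\le5$, $H_3$ or $I_2(m)$. In every other type, $\Omega$ has infinitely many finite-dimensional simple modules.*
2. *(D) holds if and only if $W$ has type $A_n$, $B_n$ with $n\le5$, or $I_2(m)$. In type $A_n$ it holds over $\mathbb Z$.*
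3. *(B) holds for the groups listed in part 1, but is false in general. The 48-dimensional irreducible representation of type $H_4$ is afforded by infinitely many non-isomorphic real W-graphs that are not balanced.*

We do not decide (B) for the remaining Weyl groups.

**The method.** Hivert, Novelli and Thibon [HNT] study a Hecke algebra enlarged by commuting colour operators. They pass to the Lagrange idempotents of the colours and normalise so that one can put $q=0$. They then read the representation theory from the surviving operators that move between idempotents.

We make a similar specialisation for the two-valued colours $e_s$, with $q=v^2$. What survives at $q=0$ is a subalgebra $\Omega_0\subset\Omega$. When $\Omega_0$ is large, intertwiners between W-graphs are forced to be constant. When it is small, its commutant produces new W-graphs.

## 2. Notation and known facts

Put $z=-v-v^{-1}$ and
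$$C_s=T_s-v=ze_s+x_s .$$
The Kazhdan–Lusztig basis $(C_w)$ spans the $\mathbb C[z]$-algebra $\mathcal H$ generated by the $C_s$. Let $K=\mathbb C(z)$. An $\Omega$-module $V$, of any dimension, gives an $\mathcal H$-module $V[z]$ and a module $V_K$ over the split semisimple algebra $\mathcal H_K$. The *constituents* of $V$ are those of $V_K$. An $\mathcal H$-map independent of $z$ is the same thing as an $\Omega$-map.

We write subsets of $S$ as strings of indices. For $I\subseteq S$, let $w_I$ be the longest element of $W_I$, and let $V^I=\bigcap_{s\in I}e_sV$. Then $V^I[z]$ is the common $z$-eigenspace of the $C_s$ with $s\in I$.

Define the Lagrange idempotents and crossing operators
$$E_I=\prod_{s\in I}e_s\prod_{s\notin I}(1-e_s),\qquad y_{st}=(1-e_t)x_se_t .$$
The following relations are part of Hahn's presentation [H1, §3].

**(R1)** If $s,t\in I\setminus J$, then $E_Ix_sE_J=E_Ix_tE_J$ and $E_I[x_s,x_t]E_J=0$.

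**(R2)** If $m_{st}=2$, then $y_{st}=0$. If $m_{st}=3$, then $y_{st}y_{ts}=e_s(1-e_t)$.

We use the following standard facts about cells. They hold for all finite $W$ [KL, L2, EW].

**(K1)** Each left cell $\Gamma$ gives an $\Omega$-module $[\Gamma]$, whose labels are left descent sets. If $y\le_Lw$, then $\mathbf a(y)\ge\mathbf a(w)$, with equality only if $y\sim_Lw$. The same holds on the right. The function $\mathbf a$ restricts to that of $W_I$, and $\mathbf a(w_I)=\ell(w_I)$. Constituents of $[\Gamma]$ have invariant $\mathbf a(\Gamma)$. Constituents of $\lambda|_{W_I}$ have invariant at most $\mathbf a_\lambda$.

**(K2)** Let $\mathbf J=\bigoplus\mathbb Ct_w$ be Lusztig's asymptotic algebra, which is split semisimple already over $\mathbb R$. Identify it with $\bigoplus_\Gamma[\Gamma]$ by $t_w\leftrightarrow C_w$. Then $\Omega$ acts by left multiplication through a surjection $\Omega\to\mathbf J$ [L2, Ch. 18; GJ, §2.7]. The $L_\lambda$ are the simple $\mathbf J$-modules, so each $[\Gamma]$ is a direct sum of them. The cell module of $w_I$ is $\mathbf Jt_{w_I}$, and left multiplication by $t_{w_I}$ projects onto the span of the right cell of $w_I$.

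On $L_\lambda$, each $C_w$ has degree at most $\mathbf a_\lambda$ in $z$. If $w$ lies in the two-sided cell of $\lambda$, its coefficient of $z^{\mathbf a_\lambda}$ is $t_w$. The $C_w$ and the $T_w$ have the same $\mathbb Z[v]$-span, so this degree bound is equivalent to balancedness. In particular (G) implies (B).

**(K3)** An edge is *transversal* if the labels of its ends are incomparable. In the Kazhdan–Lusztig graph, the transversal edges are exactly the pairs $\{w,sw\}$ with incomparable labels. They have weight $1$ in both directions [KL, (2.3.e)]. Following [S], we call the connected components for these edges *molecules*.

**(K4)** Let $\Gamma_0$ be a left cell of $W_I$, and let $X_I$ be the set of minimal left coset representatives. Then $X_I\Gamma_0$ is a union of left cells. It affords the module induced from $[\Gamma_0][z]$, with $1\otimes C_y\mapsto C_y$ [Ge1].

**(K5)** Every finite-dimensional $\Omega(W_I)$-module embeds in the restriction of a finite-dimensional $\Omega(W)$-module, namely its Howlett–Yin induction [HY; H2, §4].

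## 3. The algebra at q = 0

Let $\Omega_0$ be the subalgebra generated by the $e_s$ and the $y_{st}$. It records the labels and the transversal edges. By (R1),
$$z^{-1}C_s=e_s+z^{-1}x_s,\qquad z^{-1}[C_s,C_t]=(y_{st}-y_{ts})+z^{-1}[x_s,x_t].\tag{1}$$
Since $y_{st}=e_s(y_{st}-y_{ts})$, the values of (1) at $q=0$, that is at $z=\infty$, generate $\Omega_0$.

By (K3), $\Omega_0$ acts on cell modules through a set of real generators closed under transposition. So cell modules and the $L_\lambda$ are semisimple over $\Omega_0$.

**Lemma 1 (rigidity).** *Let $\phi:L[z]\to V[z]$ be $\mathcal H$-linear, with $L$ of finite rank. The leading coefficient of $\phi$ is $\Omega_0$-linear. If $\phi$ maps a set of $\Omega_0$-generators of $L$ into $V$, then $\phi$ is an $\Omega$-map. This also holds over $\mathbb Z$.*

*Proof.* The map $\phi$ commutes with the operators (1). Comparing leading coefficients gives the first claim. If $\phi$ had positive degree, its leading coefficient would kill the generators and so vanish. ∎

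**Lemma 2 (deformation).** *Let $V$ be an $\Omega$-module. Let $N\in\operatorname{End}_{\Omega_0}V$ satisfy $N^2=0$ and $Nx_sN=0$ for all $s$. For each scalar $\theta$, the operators*
$$e_s'=e_s+\theta[x_s,N],\qquad x_s'=x_s$$
*define an $\Omega$-module $V_\theta$. The map $g=1+\theta zN:V_\theta[z]\to V[z]$ is an $\mathcal H$-isomorphism.*

*Proof.* We have $g^{-1}=1-\theta zN$ and $g^{-1}C_sg=ze_s'+x_s$. So the braid relations hold. Since $[x_s,N]=e_s[x_s,N](1-e_s)$, the operator $e'_s$ is idempotent, $e_s'x_s=x_s$, and $x_se_s'=0$.

It remains to show that the $e'_s$ commute. The coefficient of $z^2$ in $g^{-1}[C_s,C_t]g$ gives, by (1),
$$[e_s',e_t']=-\theta^2N[x_s,x_t]N.$$
Now
$$x_sx_t=e_se_t\,x_sx_t(1-e_s)(1-e_t)+y_{st}x_t+e_tx_sy_{ts}.$$
The first term is symmetric in $s,t$ by (R1). The other two vanish when multiplied by $N$ on both sides, because $N$ commutes with $\Omega_0$. ∎

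**Lemma 3.** *Let $L,L'$ be $\Omega$-modules such that $L_K$ and $L'_K$ are simple and non-isomorphic. Suppose there are $\Omega_0$-maps $i:L'\to L$ and $p:L\to L'$ with $pi=1$ and $px_si=x_s$ for all $s$. Then $\Omega$ has infinitely many simple modules of dimension $\dim L+\dim L'$.*

*Proof.* On $V=L\oplus L'$, the operator
$$N=\begin{pmatrix}i\\-1\end{pmatrix}\begin{pmatrix}p&1\end{pmatrix}$$
satisfies the hypotheses of Lemma 2.

Let $\theta\neq0$, and suppose $Y$ is a proper nonzero submodule of $V_\theta$. Then $(1+\theta zN)Y_K$ is $L_K$ or $L'_K$. Both $Y$ and $NY$ therefore lie in the corresponding summand, and $Y$ equals that summand by dimension. But neither summand is $N$-stable. So $V_\theta$ is simple.

If $f:V_\theta\to V_\eta$ is an isomorphism, then $(1+\eta zN)f(1-\theta zN)$ is an automorphism of $V[z]$. It acts on each summand by a unit of $\mathbb C[z]$. Hence it is constant and equals $f$, so $\eta Nf=\theta fN$. The lower right block gives $\eta=\theta$. ∎

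## 4. Types F₄ and D₄

Below, $m_I$ denotes a basis vector with label $I$. Unlisted values of the $x_s$ are zero.

**Type $F_4$**, with $s_2s_3$ of order $4$. Let $L$ have basis $m_2,m_{13},m_{124},m_{12}$, with
$$x_1m_2=m_{13}+m_{12},\qquad x_2m_{13}=m_2+m_{124},$$
$$x_3m_2=x_3m_{124}=m_{13},\qquad x_4m_{13}=m_{124},\qquad x_4m_{12}=-m_{124}.$$
Substitution gives $[C_1,C_3]=[C_1,C_4]=[C_2,C_4]=0$ and
$$C_3C_2C_3=2C_3,\quad C_3C_4C_3=C_3,\quad C_4C_3C_4=C_4,\quad C_1C_2C_1-C_1=C_2C_1C_2-C_2 .$$
These imply the braid relations. The operator $C_4$ has rank one and its image generates the semisimple module $L_K$, so $L_K$ is simple.

No transversal edge meets $m_{12}$. So Lemma 3 applies with $L'$ the one-dimensional module with label $12$. It gives infinitely many simple modules of dimension $5$.

**Type $D_4$**, with central node $0$. Let $L$ have basis $m_0,m_{123},m_{0i},m_{ij}$. For $\{i,j,k\}=\{1,2,3\}$, put
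$$x_0m_{123}=m_0,\qquad x_0m_{ij}=m_{0i}+m_{0j},$$
$$x_im_0=m_{123}+m_{0i},\qquad x_im_{0j}=m_{ij},\qquad x_im_{jk}=2m_{123}.$$
The operators $C_1,C_2,C_3$ commute. Both $C_iC_0C_i-C_i$ and $C_0C_iC_0-C_0$ send
$$m_0,\quad m_{123},\quad m_{0j},\quad m_{ij},\quad m_{jk},\quad m_{0i}$$
to $m_{0i}$ times $z^2,\ z,\ z,\ z^2,\ 2,\ z^3-z$ respectively. So $L$ is an $\Omega$-module. The image of $C_1C_2C_3$ is $Km_{123}$, which generates $L_K$. So $L_K$ is simple.

No transversal edge joins $\{m_0,m_{123}\}$ to another vertex. So Lemma 3 applies with $L'$ defined by $x_im_0=m_{123}$ and $x_0m_{123}=m_0$. It gives infinitely many simple modules of dimension $10$.

## 5. Type H₄: unbalanced W-graphs

We work over $\mathbb R$, with $s_1s_2$ of order $5$. Let $w=w_{234}$ and let $\Gamma$ be its left cell, so $\mathbf a(\Gamma)=6$.

Elements of $\Gamma$ have the form $gw$ with $g\in X_{234}$. The label of $gw$ is the set of positions of the nonpositive coordinates of $g\varpi_1$, in the basis of fundamental weights. With $\varphi=(1+\sqrt5)/2$ we obtain the following table.

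| Group | $g$ | $g\varpi_1$ | Label |
|---|---|---|---|
| I | identity | $(1,0,0,0)$ | 234 |
| I | 1 | $(-1,\varphi,0,0)$ | 134 |
| I | 21 | $(\varphi,-\varphi,\varphi,0)$ | 24 |
| I | 121 | $(-\varphi,1,\varphi,0)$ | 14 |
| I | 321 | $(\varphi,0,-\varphi,\varphi)$ | 23 |
| I | 1321 | $(-\varphi,\varphi^2,-\varphi,\varphi)$ | 13 |
| I | 21321 | $(\varphi^2,-\varphi^2,1,\varphi)$ | 2 |
| I | 121321 | $(-\varphi^2,\varphi,1,\varphi)$ | 1 |
| II | 4321 | $(\varphi,0,0,-\varphi)$ | 234 |
| II | 14321 | $(-\varphi,\varphi^2,0,-\varphi)$ | 134 |
| II | 214321 | $(\varphi^2,-\varphi^2,\varphi^2,-\varphi)$ | 24 |
| II | 1214321 | $(-\varphi^2,\varphi,\varphi^2,-\varphi)$ | 14 |
| III | 2121 | $(0,-1,\varphi^2,0)$ | 124 |
| III | 32121 | $(0,\varphi,-\varphi^2,\varphi^2)$ | 13 |
| III | 232121 | $(\varphi^2,-\varphi,-1,\varphi^2)$ | 23 |
| III | 1232121 | $(-\varphi^2,\varphi^2,-1,\varphi^2)$ | 13 |
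| III | 2121321 | $(0,-\varphi,\varphi^2,\varphi)$ | 12 |

For $g$ in group I, the table contains every $sg\in X_{234}$. It also contains every $g'<g$ in $X_{234}$, since such a $g'$ lies in $W_{123}$ and has length at most $5$. So every edge of $[\Gamma]$ starting in group I ends in the table.

By (K3), group I is a molecule. Its labels are distinct, so its span $A=\Omega_0t_w$ is a simple $\Omega_0$-module. In any semisimple $\Omega_0$-module, write $\operatorname{pr}$ for the projection onto the $A$-isotypic component. Put $u=s_4s_3s_2s_1w$.

**Claim.** *In $[\Gamma]=\mathbf Jt_w$ we have $\operatorname{pr}(x_sA)\subseteq A+At_u$ for all $s$.*

*Proof.* By (K1), the elements with label $234$ in the two-sided cell of $w$ form the right cell of $w$. So $E_{234}$ acts as $t_w$ on this block of $\mathbf J$. In particular, if $u'\in\Gamma$ has label $234$, then $\Omega_0t_{u'}=At_{u'}\cong A$.

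Transversal edges have positive weights, so every label in the molecule of such a $u'$ occurs in $A$. Hence a molecule with a label containing both $1$ and $2$ has no vertex labelled $234$, and $\operatorname{pr}$ kills it. This covers group III, whose first four elements form a transversal path.

Group II is an $\{s_1,s_2\}$-string, on which $y_{12}+y_{21}$ acts as the adjacency matrix of a path with end $u$. So its contribution lies in $\Omega_0t_u=At_u$. ∎

Let $L=L_\lambda$ with $\dim\lambda=48$. By the tables in [AL], $\mathbf a_\lambda=6$, and the character of $\lambda$ vanishes on the non-identity elements of $W_{234}\cong S_4$. Hence
$$U=t_wL=E_{234}L=L^{234}$$
has dimension $48/24=2$. The map $j\otimes m\mapsto jm$ identifies $A\otimes U$ with $\operatorname{pr}L$.

The element $u$ is longest in $W_{234}s_1W_{234}$, so it is an involution. By the cyclic symmetry of the structure constants of $\mathbf J$, left multiplication by $t_u$ has a symmetric matrix. Therefore $t_u$ has a real eigenvector $m\in U$. Applying the $\Omega$-map $j\mapsto jm$ to the Claim gives
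$$\operatorname{pr}(x_sAm)\subseteq Am .$$

Choose $n\in\operatorname{End}U$ with kernel and image $\mathbb Rm$, and put $N=(1\otimes n)\operatorname{pr}$. Then $N$ is a nonzero $\Omega_0$-map with $N^2=0$ and $Nx_sN=0$. Lemma 2, with $V=L$, gives real W-graphs $V_\theta$, all affording $\lambda$.

These are simple $\Omega$-modules. As in Lemma 3, an isomorphism $V_\theta\to V_\eta$ must be scalar and must satisfy $\theta N=\eta N$. So they are pairwise non-isomorphic.

Finally, let $y$ lie in the two-sided cell of $w$. By (K2), the coefficient of $z^8$ in the action $(1-\theta zN)C_y(1+\theta zN)$ of $C_y$ on $V_\theta$ is $-\theta^2Nt_yN$. The $t_y$ span $\operatorname{End}L$, so for $\theta\ne0$ this coefficient is nonzero for some $y$. As $8>\mathbf a_\lambda$, **$V_\theta$ is not balanced for any $\theta\ne0$.**

## 6. Type A

**Lemma 4.** *Work over $\mathbb Z$ or $\mathbb C$. Suppose that $\Omega\to\prod_{i=1}^r\operatorname{End}L_i$ is surjective, where the $L_i$ are W-graphs affording the irreducible representations. Suppose the regular module has a filtration $0=V_0\subseteq\dots\subseteq V_r=\Omega$ such that $\Omega$ acts on $V_i/V_{i-1}$ through $\operatorname{End}L_i$. Then (D) holds.*

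*Proof.* The kernel $\mathfrak r$ of the surjection satisfies $\mathfrak rV_i\subseteq V_{i-1}$, so it is nilpotent. Lift the central idempotents of the product to orthogonal idempotents $F^i\in\bigoplus_IE_I\Omega E_I$ with sum $1$.

Each $F^i$ acts as $1$ on the $i$-th layer and as $0$ on the others. So $V_i=\bigoplus_{j\le i}F^j\Omega$. It follows that $F^j\Omega F^i=0$ for $j>i$, and that $F^i\mathfrak rF^i\subseteq F^iV_{i-1}=0$. Thus $F^i\Omega F^i\cong\operatorname{End}L_i$. ∎

**Proposition 5.** *(D) holds over $\mathbb Z$ for every symmetric group.*

*Proof.* We use the following facts [KL, §§4–5; GL, Example 1.2].

- Each two-sided cell contains some $w_I$.
- Left cell modules are irreducible over $K$, and a left cell meets a right cell at most once.
- The $y_{st}$ act on the basis by the star operations, and these connect each left cell.
- Each two-sided cell bimodule is the tensor product of its left and right cell modules.

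Order the two-sided cells $c_1,\dots,c_r$ by weakly decreasing $\mathbf a$. Choose $w_{I_i}\in c_i$, and let $L_i$ be its left cell module. Let $\mathcal H_i$ be the ideal spanned by the $C_w$ with $w\in c_1\cup\dots\cup c_i$. Fix $i$ and write $I=I_i$.

By (K1), $\prod_{s\in I}e_s$ kills $L_j$ for $j>i$, and it projects $L_i$ onto $\mathbb ZC_{w_I}$. Multiplying on both sides by star operations gives all matrix units of $L_i$. By triangularity, $\Omega\to\prod\operatorname{End}L_j$ is surjective.

Now let $V$ be any module with $\mathcal H_{i-1}V[z]=0$. The left ideal $\mathcal HC_{w_I}$ has basis $\{C_y:y\le_Lw_I\}$ and is induced from the character $C_s\mapsto z$. So each $m\in V^I$ gives an $\mathcal H$-map
$$\phi_m:\mathcal HC_{w_I}\to V[z],\qquad C_{w_I}\mapsto m .$$
We have $C_{w_I}^2=P(z)C_{w_I}$ with $P$ monic. Hence $P(z)\phi_m(h)=hm$ for all $h\in\mathcal HC_{w_I}$. So $\phi_m$ kills the basis elements lying in $\mathcal H_{i-1}$, and it factors through $L_i[z]$.

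The vector $C_{w_I}$ generates $L_i$ over $\Omega_0$. By Lemma 1, $\phi_m$ is an $\Omega$-map $L_i\to V$.

Let $V'$ be the sum of the images of these maps. Then $(V/V')^I=0$, so $C_{w_I}$ kills $(V/V')[z]$. Since $C_{w_I}$ generates the bimodule $\mathcal H_i/\mathcal H_{i-1}$, the ideal $\mathcal H_i$ kills $(V/V')[z]$. Iterating from $V=\Omega$ gives the filtration required in Lemma 4. ∎

Outside type A we use the following version of the extension step, over $\mathbb C$.

**Lemma 6.** *Let $\Gamma_0$ be a left cell of $W_I$, contained in the left cell $\Gamma$ of $W$. Then $[\Gamma_0]$ generates $[\Gamma]$ over $\Omega$. If all constituents of $V$ have $\mathbf a\le\mathbf a(\Gamma)$, then every $\Omega(W_I)$-map $[\Gamma_0]\to V$ extends to an $\mathcal H$-map $[\Gamma][z]\to V[z]$.*

*Proof.* By (K4) and (K1), $[\Gamma][z]$ is the quotient of the induced module by a submodule whose constituents have larger $\mathbf a$. Every map to the torsion-free module $V[z]$ kills that submodule. ∎

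## 7. Type B

The generators are $s_0,\dots,s_{n-1}$, with $s_0s_1$ of order $4$. Irreducible representations are indexed by bipartitions $\lambda=(\alpha,\beta)$, with $((n),\emptyset)$ trivial.

### 7.1. The modules at q = 0

A box in row $i$ and column $j$ has *content* $c=j-i+1$ if it lies in $\alpha$, and $c=j-i$ if it lies in $\beta$. Its *weight* is $q^c$ in $\alpha$ and $-q^c$ in $\beta$.

Take $0<v<1$. In Hoefsmit's orthogonal form [Ho], the standard bitableaux $\mathfrak t$ are an orthonormal basis, and the operators $P_i=C_i/z$ are orthogonal projections. The projection $P_0$ fixes $\mathfrak t$ if $1$ lies in $\beta$, and kills it otherwise. For $i\ge1$,
$$P_i\mathfrak t=p\,\mathfrak t+\sqrt{p(1-p)}\;s_i\mathfrak t,\qquad p=\frac{q-r}{(1+q)(1-r)},\tag{2}$$
where $r$ is the weight of the box containing $i+1$ divided by that of the box containing $i$.

As $v\to0$, we have $p=O(v^2)$, $p=\frac12$ or $p=1-O(v^2)$, according as the content rises, stays equal or falls from $i$ to $i+1$. If the contents differ and $s_i\mathfrak t$ is standard, the off-diagonal entry has exact order $v$.

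The matrix $z[P_i,P_j]$ is real and skew-symmetric, and by (1) the trace of its square is bounded as $v\to0$. Its entries are therefore bounded algebraic functions of $v$, so they converge.

Words in $\lim P_i$ and $\lim z[P_i,P_j]$ have the same traces as the corresponding words in $e_i$ and $y_{ij}-y_{ji}$ on $L_\lambda$. Both representations are semisimple. Hence **these limits describe $L_\lambda$ as an $\Omega_0$-module.**

**Lemma 7.** *For $n\le5$, the $L_\lambda$ are simple and pairwise non-isomorphic over $\Omega_0$. Hence $\Omega_0\to\mathbf J$ is surjective.*

*Proof.* For $n\le2$ this is immediate from (2). Let $n\ge3$. By induction, $L_\lambda$ is a sum of non-isomorphic simple $\Omega_0(B_{n-1})$-modules $L_{\lambda-b}$, one for each removable box, or *corner*, $b$. The set of these $\lambda-b$ determines $\lambda$. So it suffices to show that the limit matrices connect all these summands.

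Call two corners $b,b'$ *linked* if either

- $c(b)=c(b')$, or
- $\lambda-b-b'$ has a corner $b''$ with content weakly between $c(b)$ and $c(b')$.

In the first case $\lim P_{n-1}$ connects their summands. Otherwise take $\mathfrak t$ with $n-2,n-1,n$ in $b'',b',b$. The $(s_{n-1}\mathfrak t,\mathfrak t)$ entry of $z[P_{n-2},P_{n-1}]$ is the product of $z$, a term of exact order $v$, and the difference of two diagonal entries of $P_{n-2}$ with different limits. Its limit is nonzero. So linked corners give connected summands, in both directions.

Consecutive corners of one component are linked. Suppose that both components are nonempty and that no link joins them. We show that $n\ge6$.

Take corners $b,b'$ in different components with $c(b)>c(b')$. If $b$ is not in the first column, removing it cannot make its left neighbour a corner. So its component has another corner of lower content, and that content must be below $c(b')$. The symmetric statement holds if $b'$ is not in the first row. If $b$ is in the first column and $b'$ in the first row, then $1\ge c(b)>c(b')\ge0$, which forces $n=2$.

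So one component has corners $b_+,b_-$, and the other has a corner $b_0$, with $c(b_+)>c(b_0)>c(b_-)$. Any fourth corner would create a link between the components. Thus the component of $b_0$ is a rectangle. It is a single box, since otherwise removing $b_0$ exposes a corner of content $c(b_0)\pm1$.

Removing $b_+$ cannot expose its left neighbour, and removing $b_-$ cannot expose its upper neighbour. So their component is a rectangle minus its last box, and the missing box has content $c(b_0)$. The sides of this rectangle are at least $2$ and differ by $1$. Hence $n\ge6$. ∎

### 7.2. Rank at most five

Say that $\lambda$ is *split* in $V$ if the $\lambda$-isotypic part of $V_K$ is spanned by images of $\Omega$-maps $L_\lambda\to V$.

**Proposition 8.** *For $n\le5$, every constituent of maximal $\mathbf a$ in an $\Omega$-module $V$ is split. Consequently (D) holds.*

*Proof.* The first statement can be applied to successive quotients, in any order of weakly decreasing $\mathbf a$. This gives (D) by Lemma 4. It also gives:

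(∗) Let $\Sigma\subseteq\operatorname{Irr}W$ contain, along with each of its members, all irreducibles of larger $\mathbf a$. Then the $\Sigma$-isotypic part of $V_K$ is $(V_\Sigma)_K$ for a submodule $V_\Sigma$.

We prove the first statement by induction on $n$, starting from the trivial group. Let $\lambda=(\alpha,\beta)$ be a constituent of maximal $\mathbf a$.

**The induced case.** Suppose that the restriction of $\lambda$ to $W_I=B_{n-r}\times S_r$, for some $r\ge1$, contains a representation $\nu\boxtimes\mathrm{sgn}$ with invariant $\mathbf a_\lambda$. Let $J$ be the set of generators of $S_r$.

Then $V^J$ is an $\Omega(B_{n-r})$-module, and $\nu$ has maximal $\mathbf a$ in it by (K1). By induction, the $\nu\boxtimes\mathrm{sgn}$-isotypic part of $V_K$ is spanned by images of $\Omega(W_I)$-maps $[\Gamma_0]\to V$. Here $\Gamma_0$ is a left cell with constituent $\nu\boxtimes\mathrm{sgn}$.

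Extend these maps to $[\Gamma][z]$ by Lemma 6. By Lemma 7, $[\Gamma_0]$ generates $[\Gamma]$ over $\Omega_0$. So the extensions are $\Omega$-maps by Lemma 1. Their images are sums of modules $L_\mu$. The $K$-span of these images is a submodule containing the $\nu\boxtimes\mathrm{sgn}$-isotypic part, so it contains the $\lambda$-isotypic part. Thus $\lambda$ is split.

**The remaining representations.** Put $X=\{\alpha_i-i+1\}_{i\ge1}$ and $Y=\{\beta_i-i\}_{i\ge1}$. Truncated induction of $\nu\boxtimes\mathrm{sgn}$ raises the $r$ largest entries of this symbol by one, with both choices occurring in case of a tie [L2, Ch. 22].

So the induced case applies whenever there is $j\le\max(X\cup Y)$ such that neither $X$ nor $Y$ contains both $j-1$ and $j$. Indeed, lowering all entries $\ge j$ then gives $\nu$.

For $n\le5$, testing $j=\max(X\cup Y)$ and $j=1$ leaves only the sign representation and certain $\lambda$ with $\alpha=(1^k)$, where $k\ge2$ or $\beta\supseteq(2,2)$. Testing $j\le0$ then leaves
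$$(\emptyset,1^n),\quad(1^n,\emptyset)\ (n\ge3),\quad(\emptyset,2^2),\quad(\emptyset,2^21),\quad(1^4,1),\quad(1^2,1^3).$$

For each of these we find a vector $m\in L_\lambda$ generating $L_\lambda[z]$ over $\mathcal H$, and a subspace $U\subseteq V$, such that
$$\{\phi(m):\phi\in\operatorname{Hom}_{\mathcal H_K}((L_\lambda)_K,V_K)\}=U_K.\tag{3}$$
This suffices. The maps with $\phi(m)\in U$ span the Hom space and send $L_\lambda[z]$ into $V[z]$. They are $\Omega$-maps by Lemmas 1 and 7.

*(a) The one-dimensional cases.* For the sign representation take $U=V^S$. For $(1^n,\emptyset)$ we have $V^S=0$, so $C_0=x_0$ on $V^{S\setminus\{s_0\}}$. Take $U=V^{S\setminus\{s_0\}}\cap\ker x_0$.

*(b) $\lambda=(\emptyset,2^2)$ or $(\emptyset,2^21)$.* Here $\mathbf a_\lambda=6$ or $11$. So the sign representation of $B_{n-1}$, whose invariant is $(n-1)^2$, does not occur in $V$. Among the other representations of $B_{n-1}$, the largest invariant is $(n-2)^2$, attained by $\nu=(\emptyset,21^{n-3})$. By induction, the $\nu$-isotypic part is $(V_\nu)_K$ for a subspace $V_\nu\subseteq V$.

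Put $I=S\setminus\{s_{n-2}\}$ and $U=V_\nu\cap V^I$. Let $m$ span $L_\lambda^I$. In a simple module, a $\nu$-isotypic vector fixed by $P_0,\dots,P_{n-3}$ is a multiple of a single tableau. That tableau has $n-1$ in box $(1,2)$ of $\beta$. By (2), $P_{n-1}$ fixes it exactly when $n$ lies directly below $n-1$, that is, when its shape is $\lambda$. This proves (3).

By Proposition 5, the restriction of $L_\lambda$ to $S_n$ is the cell module of $w_{I\setminus\{s_0\}}$. So $m$ generates $L_\lambda[z]$.

*(c) $\lambda=(1^4,1)$ or $(1^2,1^3)$.* A nonzero vector fixed by $P_1,\dots,P_4$ exists only in the modules $(1^k,1^{5-k})$. It is unique up to a scalar, and by (2) all its tableau coordinates are nonzero. For $k=0,\dots,5$ the invariants are $25,16,11,10,11,16$. So only $k=4,3,2$ can occur in $V$. Their restrictions to $B_4$ are
$$(1^4,\emptyset)+(1^3,1),\qquad(1^3,1)+(1^2,1^2),\qquad(1^2,1^2)+(1,1^3).$$
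Here $(1^3,1)$ and $(1^2,1^2)$ have invariant $6$, and the other two have invariant $9$.

Let $\Sigma$ consist of the representations of $B_4$ with $\mathbf a>6$ and the constituents of $\lambda|_{B_4}$. By (∗) for $B_4$, equation (3) holds with $U=V_\Sigma\cap V^{1234}$ and $m=m_{1234}$.

It remains to check generation. By §7.1, the labels of $L_{(1^2,1^3)}$ are the ten below, each with multiplicity one. Those of $L_{(1^4,1)}$ are the first five.
$$1234\xrightarrow{0}0234\xrightarrow{1}134\xrightarrow{2}124\xrightarrow{3}123\xrightarrow{0}023\xrightarrow{1}013\xrightarrow{2}0124,\qquad 023\xrightarrow{4}024\xrightarrow{3}0134 .$$
We claim that for each arrow $J\xrightarrow{s}I$, the vector $C_sm_J=x_sm_J$ is a nonzero constant multiple of $m_I$ plus earlier vectors.

By (R2), along any edge each generator gained is adjacent in the Coxeter diagram to each generator lost. This excludes every later target except $0134$ at the second arrow. But the same rule shows that $y_{21}m_{134}$ is a multiple of $m_{0234}$. Then (R2) makes $y_{12}m_{0234}$ a multiple of $m_{134}$, which excludes $0134$ too.

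For $s\ne0$, the coefficient of $m_I$ is nonzero because $y_{st}m_J\neq0$ by (R2), and $I$ is its only possible label. Here $t=2,3,4,2,3,3,2$ for the seven such arrows in order. For $s=0$, nonvanishing follows from the entry of $\lim z[P_0,P_1]$ that exchanges $1$ and $2$. This proves the claim, so $m_{1234}$ generates. ∎

### 7.3. Rank six

The exceptional configuration in Lemma 7 first occurs in rank $6$. A related failure of wall-crossing operators in that rank is discussed by McGovern [M].

**Proposition 9.** *In type $B_6$, $\Omega$ has infinitely many simple modules of dimension $35$.*

*Proof.* Let $\lambda=((1),(3,2))$ and $\mu=(\emptyset,(3,3))$, of dimensions $30$ and $5$. In the limit model of $L_\lambda$, let $A$ be spanned by the five tableaux with $6$ in $\alpha$.

In such a tableau, the contents of $4,5,6$ are $(0,2,1)$, $(2,0,1)$ or $(-1,0,1)$. Within each triple they are distinct, so all relevant off-diagonal entries of $P_4$ and $P_5$ are $O(v)$. Also, exchanging $5$ and $6$ does not change whether the content falls from $4$ to $5$. Hence the entries of $P_5$ and of $z[P_4,P_5]$ between $A$ and $A^\perp$ tend to zero. So $A$ is an $\Omega_0$-summand.

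The last box of $\mu$ also has content $1$. So moving $6$ to that box identifies the limit matrices on $A$ with those for $\mu$. We obtain $\Omega_0$-maps $i:L_\mu\to L_\lambda$ and $p:L_\lambda\to L_\mu$ with $pi=1$.

The labels of $L_\mu$ are $03,024,014,025,0135$. The only comparable pair is $03\subset0135$. By (R1), the identities $px_si=x_s$ therefore all follow from the one for $s=1$.

For that one, restrict to $B_5$ and put $\nu=(\emptyset,(3,2))$. By Proposition 8, $L_\mu$ restricts to $L_\nu$, and $L_\lambda$ has a filtration with factors $L_{\lambda-b}$. By Lemma 7, $A$ maps isomorphically onto the factor $L_\nu$, and $px_1i$ is the action of $x_1$ on that factor, transported by $i$. An $\Omega_0(B_5)$-automorphism of $L_\nu$ is scalar, so $px_1i=x_1$. Now apply Lemma 3. ∎

## 8. Type H₃

Let $s_1s_2$ have order $5$. The families are
$$\{1\},\quad\{3,\bar3\},\quad\{5\},\quad\{4,4'\},\quad\{5'\},\quad\{3',\bar3'\},\quad\{1'\},$$
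with $\mathbf a=0,1,2,3,5,6,15$. For every family except the one with $\mathbf a=6$, the sum of its members is afforded by the left cell of some $w_I$ [L1, §5]. Apart from the one-element cells, these cells consist of the following elements $gw_I$. We write $e$ for the identity.

| $I$ | $g$ | Labels |
|---|---|---|
| 3 | $e$, 2, 12, 212, 1212, 3212 | 3, 2, 1, 2, 1, 3 |
| 13 | $e$, 2, 12, 212, 3212 | 13, 2, 1, 2, 3 |
| 12 | $e$, 3, 23, 123, 2123 | 12, 13, 23, 13, 2 |
| 23 | $e$, 1, 21, 121; 321, 1321, 21321, 121321 | 23, 13, 2, 1; 23, 13, 2, 1 |

For $I\ne23$, the vector $C_{w_I}$ generates the cell module over $\Omega_0$. Indeed, by (K3) the transversal graph is a path starting at $w_I$, except that for $I=3$ it ends in a fork with two different labels.

For $I=23$ there are two molecules. Both afford the same simple $\Omega_0$-module $A$, of dimension $4$. Hence $L_4$ and $L_{4'}$ both restrict to $A$.

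**Proposition 10.** *In type $H_3$, (G) holds and (D) fails.*

*Proof.* For (G), we show that every nonzero module $V$ contains some $L_\mu$. Let $\lambda$ be a constituent of maximal $\mathbf a$.

*Case $\mathbf a_\lambda\neq3,6$.* For the corresponding $I$, choose $0\ne m\in V^I$. Lemmas 6 and 1 give a nonzero $\Omega$-map from the cell module of $w_I$ to $V$. We conclude by (K2).

In the two other cases $V^S=0$. Choose a nonzero $\mathcal H$-map $\phi:L_\lambda[z]\to V[z]$.

*Case $\mathbf a_\lambda=6$.* The labels of $L_\lambda$ are $12,13,23$. For these $I$ we have $V^I=E_IV$. So $\phi$ commutes with every $e_s$, and hence with every $x_s$. Its coefficients are $\Omega$-maps.

*Case $\mathbf a_\lambda=3$.* Put $w=w_{23}$ and identify $A$ with the span of the molecule of $w$. By Lemma 1, the leading coefficient of $\phi$ gives a nonzero $\Omega_0$-map $\psi:A\to V$. Lemma 6 gives an $\mathcal H$-map $\phi'$ on the cell module of $w$ with $\phi'(C_w)=\psi(C_w)$. In that module,
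$$C_{s_1w}=C_1C_w,\qquad C_{s_2s_1w}=C_2C_{s_1w}-C_w,\qquad C_{s_3s_2s_1w}=C_3C_{s_2s_1w}-C_{s_1w}.$$
Since $V^S=0$, every edge of $V$ leaving a two-element label is transversal. So $\phi'$ agrees with $\psi$ on $C_{s_1w}$ and $C_{s_2s_1w}$. The image of the latter has label $2$, so $C_3$ acts on it as $x_3$. Hence $\phi'(C_{s_3s_2s_1w})\in V$.

Thus $\phi'$ is constant on a generator of each molecule. By Lemma 1 it is a nonzero $\Omega$-map. This proves (G).

For (D), apply Lemma 2 to $V=L_4\oplus L_{4'}$ with $\theta=1$. Take $N$ to be an $\Omega_0$-isomorphism $L_4\to L_{4'}$, extended by zero on $L_{4'}$. The resulting module has submodule $L_{4'}$ and quotient $L_4$. It does not split: as in Lemma 3, a complement would have to equal $L_4$ and be $N$-stable.

Exchanging $4$ and $4'$ gives a non-split extension in the opposite direction. But (D) gives one ordering of the simple modules such that every module has a filtration with semisimple isotypic layers in that order [H1, §1]. So one of the two extensions would split. ∎

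## 9. Proof of the Theorem

Conjecture (D) holds in type $A_n$ over $\mathbb Z$ by Proposition 5, in type $B_n$ with $n\le5$ by Proposition 8, and in type $I_2(m)$ by [H1]. Proposition 10 decides (G) and (D) for $H_3$.

Sections 4 and 5 and Proposition 9 give infinitely many finite-dimensional simple modules for $F_4$, $D_4$, $H_4$ and $B_6$. By (K5), this property passes from a parabolic subgroup to $W$, because finitely many finite-dimensional modules have only finitely many composition factors on restriction. Every remaining irreducible group has a parabolic subgroup of type $D_4$ or $B_6$. So (G), and hence (D), fails for all of them. This proves parts 1 and 2.

Part 3 follows from (K2) and §5. ∎

## References

[AL] D. Alvis, G. Lusztig, The representations and generic degrees of the Hecke algebra of type H₄, *J. reine angew. Math.* 336 (1982).

[EW] B. Elias, G. Williamson, The Hodge theory of Soergel bimodules, *Ann. of Math.* 180 (2014).

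[Ge1] M. Geck, On the induction of Kazhdan–Lusztig cells, *Bull. London Math. Soc.* 35 (2003).

[Ge2] M. Geck, Leading coefficients and cellular bases of Hecke algebras, *Proc. Edinb. Math. Soc.* 52 (2009).

[GJ] M. Geck, N. Jacon, *Representations of Hecke Algebras at Roots of Unity*, Springer, 2011.

[GM] M. Geck, J. Müller, Invariant bilinear forms on W-graph representations and linear algebra over integral domains, arXiv:1701.02331.

[GL] J. Graham, G. Lehrer, Cellular algebras, *Invent. Math.* 123 (1996).

[Gy] A. Gyoja, On the existence of a W-graph for an irreducible representation of a Coxeter group, *J. Algebra* 86 (1984).

[H1] J. Hahn, W-graphs and Gyoja's W-graph algebra, *Nagoya Math. J.* (2017), arXiv:1405.4794.

[H2] J. Hahn, On canonical bases and induction of W-graphs, arXiv:1411.2841.

[H3] J. Hahn, A reduction theorem for the W-graph decomposition conjecture, arXiv:1707.02952.

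[HNT] F. Hivert, J.-C. Novelli, J.-Y. Thibon, Representation theory of the 0-Ariki–Koike–Shoji algebras, arXiv preprint, July 2004.

[Ho] P. Hoefsmit, *Representations of Hecke algebras of finite groups with BN-pairs of classical type*, thesis, University of British Columbia, 1974.

[HY] R. Howlett, Y. Yin, Inducing W-graphs, *Math. Z.* 244 (2003).

[KL] D. Kazhdan, G. Lusztig, Representations of Coxeter groups and Hecke algebras, *Invent. Math.* 53 (1979).

[L1] G. Lusztig, On a theorem of Benson and Curtis, *J. Algebra* 71 (1981).

[L2] G. Lusztig, *Hecke Algebras with Unequal Parameters*, CRM Monograph Series 18, 2003.

[M] W. McGovern, A family of operators generating domino tableaux of a fixed shape and a decomposition of left cells into isotypic components, arXiv:2002.09443.

[N] V. M. Nguyen, Type A admissible cells are Kazhdan–Lusztig, *Algebr. Comb.* 3 (2020).

[S] J. Stembridge, Admissible W-graphs, *Represent. Theory* 12 (2008).
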